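# The classification of spacelike Zoll Einstein–Weyl 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the space- and time-oriented Lorentzian Einstein–Weyl 3-manifolds whose spacelike geodesics are all closed, with no hypothesis on topology, causality or asymptotics. They correspond bijectively to the totally real spheres in $\mathbb{CP}^1\times\mathbb{CP}^1$ that are graphs of homeomorphisms, up to Möbius transformations. This solves a problem of Nakata. LeBrun and Mason asked whether all such spaces arise from their construction with diffeomorphisms. We show that exactly the null geodesically complete ones do, and we give an explicit example that does not. We also settle a question of Honda and Nakata: their Segre quartic examples are conformally compact, and we compute their scattering maps.

## 1. Introduction

An *Einstein–Weyl (EW) space* is a connected smooth 3-manifold $M$ with a conformal class $[g]$ of signature $(-++)$ and a torsion-free connection $\nabla$, such that $\nabla g=\nu\otimes g$ for a 1-form $\nu$ and the symmetrized Ricci tensor is proportional to $g$. We assume that $M$ is oriented and time-oriented, as holds on a cover of degree at most four. Isomorphisms preserve both orientations.

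Following Nakata [N], we call $M$ *spacelike Zoll* if every maximal spacelike geodesic is closed, as an unparametrized immersed curve. We do not assume that these curves are simple or have locally bounded length. The model is de Sitter space.

### Previous results

- Nakata [N] constructed spacelike Zoll spaces from small perturbations of the standard totally real sphere in $\mathbb{CP}^1\times\mathbb{CP}^1$. He conjectured that spacelike Zoll structures on $S^2\times\mathbb R$ correspond bijectively to totally real spheres, at least near the standard objects.
- LeBrun and Mason [LM2] showed that the globally hyperbolic, conformally compact EW spaces correspond to orientation-reversing diffeomorphisms $\psi$ of $\mathbb{CP}^1$, their *scattering maps*. These spaces are spacelike Zoll. Their paper ends with Nakata's problem of classifying all spacelike Zoll spaces, and asks whether they all arise in this way.
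- Honda and Nakata [HN] obtained real-analytic examples $W_\kappa$, $0<\kappa<1$, from Segre quartic surfaces. They left open whether these satisfy the LeBrun–Mason conditions. Honda [Ho] gave examples of higher genus. Both papers note that a global passage from EW spaces to minitwistor spaces is missing.

### New results

Let $\pi_1,\pi_2$ be the projections of $\mathbb{CP}^1\times\mathbb{CP}^1$. Call a smoothly embedded totally real 2-sphere $P$ *admissible* if $\pi_1|_P$ and $\pi_2|_P$ are bijective. Then $P$ is the graph of a homeomorphism $\psi$. It reverses orientation, because a totally real sphere has $P\cdot P=-2$. Neither $\psi$ nor $\psi^{-1}$ need be differentiable.

Let $M_P$ be the space of unparametrized holomorphic discs with boundary on $P$ that represent the class of a ruling line in $H_2(\mathbb{CP}^1\times\mathbb{CP}^1,P)\cong\mathbb Z$.

**Theorem A.** *For every admissible sphere $P$, the space $M_P$ is naturally a spacelike Zoll EW space. Every spacelike Zoll EW space is isomorphic to some $M_P$, and $P$ is unique up to $PSL_2(\mathbb C)\times PSL_2(\mathbb C)$. Every such space is globally hyperbolic and diffeomorphic to $S^2\times\mathbb R$, and its spacelike geodesics are simple.*

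Every sphere $C^1$-close to the standard one is admissible, so this gives a global form of Nakata's conjectured correspondence. The last assertion is a Lorentzian analogue of the Gromoll–Grove theorem [GG].

**Theorem B.** *For a spacelike Zoll space $M=M_P$, the following are equivalent:*

1. *$\psi$ is a diffeomorphism;*
2. *$M$ is conformally compact in the sense of* [LM2]*;*
3. *every null geodesic of $\nabla$ is complete.*

**Corollary C.** *The question of LeBrun and Mason has a negative answer. The graph of*
$$\psi(z)=\bar z\,\frac{|z|^2+3}{3|z|^2+1}$$
*is admissible, and its spacelike Zoll space does not arise from any diffeomorphism.*

**Corollary D.** *The Honda–Nakata space $W_\kappa$ is globally hyperbolic and conformally compact. For suitable orientations, its scattering map on the unit sphere is*
$$v\mapsto -Av/|Av|,\qquad A=\operatorname{diag}(1,1,\sqrt{1-\kappa}).$$

The main difficulty in Theorem A is that $M$ is noncompact and its null surfaces might be recurrent. Sections 3 and 4 show that the space of null surfaces is nevertheless a 2-sphere. Section 5 embeds this sphere in a compact complex surface. Section 6 inverts the construction, and Section 7 proves B, C and D.

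## 2. Local geometry

Choose a local coframe with $g=\sigma_1^2-4\sigma_0\sigma_2$, and put $\sigma(\zeta)=\sigma_0+\sigma_1\zeta+\sigma_2\zeta^2$. The complex null planes are the kernels of $\sigma(\zeta)$, for $\zeta=\xi+i\eta\in\mathbb{CP}^1$.

The real null planes form a circle bundle $N\to M$. It divides the bundle of complex null planes into two closed disc bundles. The orientations select one of these, $\mathcal N$, locally given by $\eta\ge0$. We orient each fibre $N_m$ as the boundary of $\mathcal N_m$.

The horizontal distribution of a Weyl connection has the form $d\zeta+\omega(\zeta)=0$, where $\omega$ is a quadratic polynomial whose coefficients are real 1-forms. The horizontal lifts of the real null planes form the distribution
$$\mathcal W=\{\sigma(\xi)=0,\ d\xi+\omega(\xi)=0\}\subset TN. \tag{1}$$
By Cartan's theorem ([C], [Hi], [N, §3]), the connection is EW if and only if $\mathcal W$ is integrable. Its *leaves* project to totally geodesic null surfaces. Each leaf is foliated by lifted null geodesics, which we call *generators*.

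We need two standard local facts.

**Lemma 2.1.** *Let $\omega$ be any real quadratic polynomial of 1-forms for which (1) is integrable. Then (1) comes from a unique Weyl connection for $[g]$, and this connection is EW.*

*Proof.* Let $\omega^0$ belong to the Levi-Civita connection of $g$. The identity
$$d(\sigma(\xi))\wedge\sigma(\xi)\wedge(d\xi+\omega)=0$$
holds by integrability. It also holds for $\omega^0$, because the torsion vanishes. Subtracting gives $\sigma'(\xi)\wedge\sigma(\xi)\wedge(\omega-\omega^0)(\xi)=0$.

Under $SL_2(\mathbb R)$, the difference $\omega-\omega^0$ lies in $S^2\otimes S^2=S^4\oplus S^2\oplus S^0$, where $S^j$ is the $j$-th symmetric power of $\mathbb R^2$. The equation says that its $S^4$ component vanishes. The summand $S^0$ is spanned by $\sigma(\xi)$ and does not affect (1). Changes of the Weyl form $\nu$ map isomorphically onto the summand $S^2$. This gives existence and uniqueness, and Cartan's theorem gives the EW equation. ∎

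**Lemma 2.2.** *Let $\rho$ be a local submersion from $N$ to $\mathbb R^2$ with kernel $\mathcal W$. For $n\in N_m$, let $\tau(n)$ be the oriented tangent direction of the immersed curve $\rho(N_m)$ at $\rho(n)$. Then $(\rho,\tau)$ is a submersion whose kernel is tangent to the generators. The normal displacement of this curve at $\rho(n)$, as a linear function of $w\in T_mM$, has kernel $n$.*

*Proof.* Let $\theta$ be a tautological 1-form on $N$, given at $n$ by a covector with kernel $n$. It annihilates $\mathcal W$ and the fibres of $N$. Hence $\theta=a\,d\rho^1+b\,d\rho^2$, where $(a,b)$ is conormal to $\tau$. This proves the second claim.

The form $\theta$ defines the usual contact structure on the local space of light rays. So
$$\theta\wedge d\theta=(b\,da-a\,db)\wedge d\rho^1\wedge d\rho^2$$
is nowhere zero, and its kernel is tangent to the generators. ∎

An oriented spacelike line lies in exactly two null planes. The orientations of $M$ coorient the generators in each leaf, and the line is positively transverse to them in exactly one of its two planes. Listing that plane first identifies the bundle of oriented spacelike directions with
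$$E=\{(n_1,n_2)\in N\times_MN:\ n_1\ne n_2\}.$$
Exchanging $n_1$ and $n_2$ reverses the direction. We normalize the geodesic flow on $E$ using an auxiliary complete Riemannian metric.

The two pullbacks of $\mathcal W$ to $E$ are transverse, and they intersect in the geodesic flow. The return germ of a closed orbit is therefore a product $h_1\times h_2$ of two holonomy germs of $\mathcal W$.

For a leaf $\Sigma$, with its leaf topology, put $E_\Sigma=\{n_1\in\Sigma\}$. This orientable 3-manifold is the bundle of directions on $\Sigma$ positively transverse to the generators. Its orbits will be called the *geodesics of $\Sigma$*. The return germ inside $E_\Sigma$ is $h_2$.

## 3. The geodesic flow is a circle action

In Sections 3–5, $M$ is spacelike Zoll. Epstein's theorem on periodic flows [E] requires compactness. We borrow its Baire category argument and replace compactness by a count of crossings.

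**Proposition 3.1.** *After reparametrization, the flow on $E$ is a smooth action $\phi_s$ of $\mathbb R/\mathbb Z$ whose isotropy groups act faithfully on transversals.*

*Proof.* Fix a leaf $\Sigma$. The minimal period $T$ on $E_\Sigma$ is lower semicontinuous. Let $B$ be the closed invariant set of points near which $T$ is unbounded. By Baire's theorem it is nowhere dense. We show that it is empty.

Outside $B$, return germs have finite order, so they are conjugate to rotations. Call an orbit *regular* if its return germ is trivial. The other orbits outside $B$ are isolated. Hence the regular orbits in a component of $E_\Sigma\setminus B$ form a connected surface.

A *crossing* of two distinct orbits is a pair of points, one on each, over the same point of $\Sigma$. The projected curves are transverse at every crossing. The number of crossings is therefore locally constant on pairs of distinct regular orbits. The space of pairs of distinct points in a connected surface is connected, so:

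> (∗) All pairs of distinct regular orbits in one component of $E_\Sigma\setminus B$ have the same number of crossings.

Suppose $B\neq\emptyset$, and choose a continuity point $e$ of $T|_B$. Take a transversal $I\times J$ through $e$, where $I$ is an arc of a generator and $J$ is an interval of slopes. If it is small enough, the return map $F$ along the orbit of $e$ fixes $B\cap(I\times J)$ pointwise. Let $O$ be any component of $(I\times J)\setminus B$. We claim that $F$ is the identity on $O$.

First, some $z_0\in\partial O\cap(I\times J)$ has an orbit that crosses a regular orbit $\gamma$ meeting $O$. There are two cases.

- Some segment $\{t\}\times J$ meets both $O$ and its complement. Take $z_0\in\partial O$ on this segment. Take $\gamma$ close to the orbit of a point of $O$ on the same segment.
- Otherwise $O=I'\times J$ with $I'\ne I$, so $\partial O$ contains a whole segment. Choose $z_0,z_1$ on this segment lying on different orbits. Take $\gamma$ close to the orbit of $z_1$.

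An orbit of long period starting very near $z_0$ follows the orbit of $z_0$ many times, and crosses $\gamma$ each time. By (∗), $T$ is bounded on the regular points of $O$ near $z_0$. By semicontinuity it is bounded on all of $O$ near $z_0$. Thus $F^q=\mathrm{id}$ there for some $q$, and $(dF_{z_0})^q=1$.

If $dF_{z_0}\ne1$, it is conjugate to a nontrivial rotation. Then $z_0$ is an isolated fixed point, hence isolated in $B\cap(I\times J)$. So $O$ contains a punctured neighbourhood of $z_0$, and $T$ is bounded near $z_0$. This contradicts $z_0\in B$.

Thus $dF_{z_0}=1$. As $z\to z_0$ in $O$,
$$0=F^qz-z=\sum_{j=0}^{q-1}\big(F^j(Fz)-F^jz\big)=q(Fz-z)+o(|Fz-z|).$$
So $F$ fixes a nonempty open subset of $O$. The interior of its fixed set is also closed in $O$: at a limit point, $F$ is a germ of finite order with derivative $1$, hence the identity. This proves the claim.

It follows that $F=\mathrm{id}$ on $I\times J$, contrary to $e\in B$. Hence $B=\emptyset$.

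Every $h_2$ therefore has finite order, and by symmetry so does every $h_1$. Multiply the minimal period of each orbit in $E$ by the order of its return germ. Linearizing these germs shows that the resulting function is smooth. Rescaling the flow by it gives the action. ∎

## 4. The sphere of null surfaces

### 4.1 A single leaf

For $n$ in a leaf $\Sigma$, let $\tilde\Sigma$ be the universal cover based at $n$. Let $G_n$ be the space of geodesics of $\tilde\Sigma$. Call $\Sigma$ *free* if the circle acts freely on $E_\Sigma$.

The universal cover of $E_\Sigma$ is $E_{\tilde\Sigma}$. The time-one map of the lifted action is a central deck transformation $\alpha\in\pi_1(\Sigma)$, and it preserves every geodesic.

**Lemma 4.1.** *Every geodesic of $\tilde\Sigma$ meets every generator exactly once, so $G_n\cong\mathbb R^2$. Any two distinct geodesics cross, and the number of crossings modulo $\alpha$ is finite and independent of the pair. If $\Sigma$ is free, then $\pi_1(\Sigma)=\langle\alpha\rangle$.*

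*Proof.* The surface $\tilde\Sigma$ is a foliated plane, so a transversal meets each generator at most once. Two nearby $\alpha$-invariant transversals meet the same generators, by compactness modulo $\alpha$. By connectedness, all geodesics meet the same generators, and hence they meet all generators. Position and slope on the generator through $n$ are thus global coordinates on $G_n$.

The number of crossings modulo $\alpha$ is locally constant on pairs of distinct geodesics, hence constant. It is positive because two geodesics through one point cross.

In $\tilde\Sigma/\langle\alpha\rangle$ a geodesic is compact and meets all its translates. Hence $\pi_1(\Sigma)/\langle\alpha\rangle$ is finite. If $\Sigma$ is free, this finite group acts freely on the plane $G_n$, so it is trivial. ∎

Parametrize the generators by a complete flow on $N$. The coordinates above then make the planes $G_n$ into a smooth bundle over $N$. Write $[n',n'']$ for the geodesic with direction $(n',n'')\in E$.

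A point of $G_n$ has a unique representative $[n',n'']$ with $n'$ on the generator through $n$ in $\tilde\Sigma$. Call $n''$ its *label*. Pulling back $\mathcal W$ by the label gives a foliation of the bundle transverse to the planes $G_n$. We call this foliation *horizontal*. When $n$ moves inside a leaf, each fixed geodesic traces a horizontal path.

### 4.2 Two leaves through a geodesic

For $e=(n_1,n_2)\in E$, write $\phi_se=(n_1(s),n_2(s))$, and let $m(s)$ be its base point. Put
$$A_e=\{(s,n_3):\ s\in\mathbb R/\mathbb Z,\ n_3\in N_{m(s)}\setminus\{n_1(s),n_2(s)\}\}.$$
This is a union of two open annuli $A_e^\pm$, distinguished by the cyclic order of the three planes. Let $\gamma_1=[n_1,n_2]$ and $\gamma_2=[n_2,n_1]$. Lifting the paths $n_i(s)$ to the universal covers defines maps
$$r_i:A_e\to G_{n_i}\setminus\{\gamma_i\},\qquad r_i(s,n_3)=[n_i(s),n_3].$$

Each $r_i$ is a local diffeomorphism. Its fibre over a geodesic is the set of crossings of that geodesic with $\gamma_i$, modulo $\alpha$. These crossings alternate in sign, that is, between $A_e^+$ and $A_e^-$.

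By Lemma 4.1, the restrictions $r_i|_{A_e^\pm}$ are finite coverings. Their degree is locally constant in $e$, and exchanging $n_1,n_2$ exchanges $r_1,r_2$. So all of them have the same degree $k$.

**Lemma 4.2.** *All but countably many leaves are free.*

*Proof.* Suppose $\phi_{1/q}e=e$ with $q>1$, and let $h_1\times h_2$ be the corresponding return germ. Through $r_1$, the shift $s\mapsto s+1/q$ of $A_e^+$ covers the action of an element of $\pi_1(\Sigma)$ on $G_{n_1}$. The germ of this action at $\gamma_1$ is $h_2^{\pm1}$. Since $r_1$ has degree $k$, the germ $h_2$ is conjugate to a rotation through $\pm2\pi k/q$. The same holds for $h_1$.

By faithfulness, neither rotation is trivial. Orbits with nontrivial isotropy are therefore isolated, and there are only countably many of them. ∎

The next lemma is the key step.

**Lemma 4.3.** *The maps $r_1$ and $r_2$ have the same fibres on $A_e$.*

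*Proof.* Let $X=X^+\sqcup X^-$ be the space of triples $(n_1,n_2,n_3)$ of distinct null planes at a point, split by cyclic order. Define $\delta:X\to X$ by moving to the next crossing of $[n_1,n_2]$ with $[n_1,n_3]$. Thus
$$\delta(n_1,n_2,n_3)=(n_1(s),n_2(s),n_3'),$$
where $s>0$ is least such that $r_1(s,n_3')=r_1(0,n_3)$ for some $n_3'$.

This map is smooth, because $r_1$ is a smooth family of coverings. It slides both $(n_1,n_2)$ and $(n_1,n_3)$ along their orbits by smoothly varying times. Hence it keeps each $n_i$ in its leaf and preserves the three pullbacks of $\mathcal W$ to $X$.

Let $\Sigma$ be a free leaf and $G$ its plane of geodesics. Put $X^\pm_\Sigma=\{n_3\in\Sigma\}\subset X^\pm$. By Lemma 4.1, the map
$$X_\Sigma^\pm\to (G\times G)\setminus\text{diagonal},\qquad (n_1,n_2,n_3)\mapsto([n_3,n_1],[n_3,n_2])$$
is onto for either sign. Its first component is unchanged by $\delta$.

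The fibres of the second component are connected annuli. Along each of them, $n_2$ and $n_3$ both stay in leaves, and $\delta$ preserves this property. So $\delta$ maps each such fibre into another.

Consequently $\delta|_{X_\Sigma^\pm}$ induces a map $(\gamma,\gamma')\mapsto(\gamma,d(\gamma'))$ on pairs of distinct geodesics. Its values are again pairs of distinct geodesics. Thus $d(\gamma')\ne\gamma$ for every $\gamma\ne\gamma'$, which forces $d(\gamma')=\gamma'$.

So $\delta$ preserves the orbit of $(n_3,n_2)$, and hence that of $(n_2,n_3)$. If the leaf of $n_2$ is also free, this says that $r_2(s,n_3')=r_2(0,n_3)$. Such triples are dense by Lemma 4.2, so the identity always holds. Each fibre of $r_1$ therefore lies in a fibre of $r_2$. Both fibres have $2k$ points. ∎

**Proposition 4.4.** *Suppose $M$ is simply connected. There are a smooth 2-sphere $P$ and a submersion $\rho:N\to P$ whose fibres are the leaves. For each $n$, the map $[n',n'']\mapsto\rho(n'')$ is a diffeomorphism $G_n\to P\setminus\{\rho(n)\}$.*

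*Proof.* By Lemma 4.3, we can glue $G_{n_1}$ to $G_{n_2}$ by the diffeomorphism $r_2r_1^{-1}$ of the punctured planes. The points $\gamma_1,\gamma_2$ fill the opposite ends $n_3\to n_2$ and $n_3\to n_1$ of the common annulus, locally uniformly in $e$. The result is a sphere $P_e$, and these spheres form a smooth bundle over $E$.

The horizontal foliations agree on the overlap, since both are defined there by the leaf of $n_3$. The fibres are compact, so we obtain a flat sphere bundle. We show that its monodromy is trivial.

For $e\in E_m$ and $n\in N_m$, define $c(e,n)\in P_e$ to be $[n_1,n]$ if $n\ne n_1$, and $[n_2,n]$ if $n\ne n_2$. The gluing makes these definitions agree. For fixed $n$, this is a horizontal section over $E_m$. Since $M$ is simply connected, $\pi_1(E_m)$ surjects onto $\pi_1(E)$. So the whole monodromy group fixes $c(e,n)$.

Every point $[n',n'']$ of the bundle is joined horizontally to $c((n',n''),n'')$, by moving within the leaf of $n'$. Hence the monodromy fixes every point, and the flat bundle is a product $E\times P$.

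Let $\rho(n)$ be the $P$-coordinate of $c(e,n)$. It is independent of $e\in E_m$, and it is a submersion with kernel $\mathcal W$. Labels stay in one leaf along horizontal paths, so each fibre of $\rho$ is a single leaf. Finally, $G_{n_1}=P_e\setminus\{c(e,n_1)\}$, which gives the last assertion. ∎

### 4.3 Global structure

Let $UP$ denote the bundle of oriented tangent directions of $P$. Let $\operatorname{Conf}_3(P)$ denote the space of ordered triples of distinct points.

**Theorem 4.5.** *Every spacelike Zoll space is simply connected. For a suitable orientation of $P$, the following hold.*

(a) *Each $C_m=\rho(N_m)$ is an embedded oriented circle. Let $\Delta_m$ and $\Delta'_m$ be the open discs on its left and right. Then $\Delta_m$ strictly expands along future timelike curves.*

(b) *Along any generator in $\rho^{-1}(x)$, the closure of $\Delta_m$ shrinks to $\{x\}$ in the past. The closure of $\Delta_m'$ shrinks to $\{x\}$ in the future.*

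(c) *There is a proper function $\Omega:M\to(0,1)$ with $d\Omega>0$ on future causal vectors. The level set $S=\Omega^{-1}(1/2)$ is a sphere, and $(\rho,\tau):N|_S\to UP$ is a diffeomorphism. In particular, $M\cong S^2\times\mathbb R$ is globally hyperbolic.*

(d) *Spacelike geodesics are simple, and $\rho$ induces a diffeomorphism $X^+\to\operatorname{Conf}_3(P)$. Thus any three distinct points, in a given cyclic order, lie on exactly one $C_m$.*

*Proof.* Assume first that $M$ is simply connected.

(a) The immersion $\rho|_{N_m}$ is injective by Proposition 4.4. By Lemma 2.2, a future causal vector gives a normal displacement of $C_m$ of constant sign. This displacement has at most one zero, and none if the vector is timelike. Since $N$ is connected, we can orient $P$ so that it always points out of $\Delta_m$.

Choose an area form on $P$ of total area $1$, and put $\Omega(m)=\operatorname{area}(\Delta_m)$. Then $d\Omega>0$ on future causal vectors.

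(b) Let $m(t)$, $t\in\mathbb R$, be the projection of the generator. Identify $P\setminus\{x\}$ with $G_n=\mathbb R^2$ by position and slope on this generator. Then $C_{m(t)}\setminus\{x\}$ is the line $\{t\}\times\mathbb R$. So $\Delta_{m(t)}$ and $\Delta'_{m(t)}$ are the two half-planes it bounds, and (b) follows.

(c) By (b), $\Omega$ maps each generator diffeomorphically onto $(0,1)$. Hence $N\cong N|_S\times(0,1)$.

A fibre of the submersion $\rho:N|_S\to P$ is the space of generators of a leaf. It is compact and connected, because one closed geodesic meets all the generators. So this submersion is a circle bundle. Therefore $S$ is compact and connected, and $\Omega$ is proper.

By Lemma 2.2, $N|_S$ covers $UP\cong\mathbb{RP}^3$. The oriented surface $S$ thus has finite fundamental group and is a sphere. Its unit tangent bundle $N|_S$ is then $\mathbb{RP}^3$, so the covering has degree one. Properness of $\Omega$ makes $S$ a Cauchy surface.

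(d) The leaves have no holonomy, so the circle action is free. By Lemma 4.1, each geodesic crosses every generator of its leaf exactly once. It is therefore simple in the leaf. The leaf projects injectively to $M$ by (a).

The map $X^+\to\operatorname{Conf}_3(P)$ is a local diffeomorphism, since three distinct null planes meet only in $0$. Its fibres are those of $r_1|_{A_e^+}$, so they have $k$ points.

Near the end $n_3\to n_2(s)$ of $A_e^+$, the point $\rho(n_3)$ winds around $\rho(n_2)$ as often as $\tau(n_2(s))$ does. The loop $n_2(s)$ crosses each generator of its leaf once, so by (c) this winding number is $\pm1$. Hence $k=1$.

Now let $M$ be arbitrary. The loops $s\mapsto m(s)$ with $e\in E_m$ are all homotopic, because $E_m$ is connected. They include their own inverses, so they have order at most two in $\pi_1(M)$. The universal cover is therefore spacelike Zoll, and the results above apply to it.

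We finish with an argument in the style of Calabi and Markus [CM]. A deck transformation $\chi$ preserves the orientation of $P$, so it fixes a point of $P$ and preserves the corresponding leaf. A closed geodesic of this leaf meets all its translates by powers of $\chi$. By proper discontinuity, $\chi$ has finite order.

Choose the area form to be $\chi$-invariant. Then $\chi$ preserves the oriented sphere $S$, so it has a fixed point. Hence $\chi=\mathrm{id}$. ∎

**Remark 4.6.** The family of oriented circles on $P$ determines the EW space. By (d), $M$ is the quotient of $\operatorname{Conf}_3(P)$ that identifies triples on the same oriented circle. The incidence manifold is $N$, and its projection to $P$ gives $\mathcal W$ and the null planes. Lemma 2.1 then gives $\nabla$.

## 5. The global minitwistor space

### 5.1 Construction

We follow the blow-down strategy of [LM1]. The local model is the real blow-up of $\mathbb R^2\subset\mathbb C^2$ studied in [EG].

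Let $\mathcal F\subset T^{\mathbb C}\mathcal N$ be the common kernel of $\sigma(\zeta)$ and $d\zeta+\omega(\zeta)$. It is involutive, because the Frobenius identities are polynomial in $\zeta$ and hold for real $\zeta$.

Let $L\subset\mathcal F$ be the real line field spanned by the horizontal lift of the vector
$$(\sigma_0,\sigma_1,\sigma_2)=(|\zeta|^2,-2\xi,1).$$
Its integral curves are the lifted timelike geodesics in the interior of $\mathcal N$, and the generators on $N$. In the interior, $\mathcal F\cap\overline{\mathcal F}=L\otimes\mathbb C$.

By Theorem 4.5(c), the space of these curves is the compact manifold with boundary $Y=\mathcal N|_S$. On its interior, $\mathcal F$ descends to the $(0,1)$-bundle of a complex structure. Let $Z$ be obtained from $Y$ by collapsing the fibres of $\rho:\partial Y\to P$, and let $\beta:\mathcal N\to Z$ be the resulting map.

**Proposition 5.1.** *The complex structure extends uniquely to $Z$, and $P$ is a smooth totally real sphere in $Z$. The map $\beta$ is smooth and induces isomorphisms $T^{\mathbb C}\mathcal N/\mathcal F\to T^{1,0}Z$. Each $D_m=\beta(\mathcal N_m)$ is a holomorphic disc with boundary $C_m$ and Maslov index $4$.*

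*Proof.* Call a function *flat* if it vanishes to infinite order along the boundary. Pull back coordinates on a small open set $U\subset P$ to $N$. By Borel's lemma, extend them to a $\mathbb C^2$-valued function $z$ on a neighbourhood in $\mathcal N$, with $\partial_{\bar\zeta}z$ flat.

The bundle $\mathcal F$ is locally spanned by $\partial_{\bar\zeta}$ and two horizontal vector fields with coefficients holomorphic in $\zeta$. For either such field $V$, the function $Vz$ vanishes on $N$. Also $\partial_{\bar\zeta}(Vz)=V\partial_{\bar\zeta}z$ is flat. Hence $Vz$ is flat, and so $dz|_{\mathcal F}$ is flat.

On $Y$ we have $\operatorname{Im}z=\eta v$, where $v$ is smooth and equals $\partial_\xi\rho\neq0$ on the boundary. The map
$$(\operatorname{Re}z,\ v/|v|,\ \eta|v|)$$
restricts to $(\rho,\tau,0)$ on the boundary. By Theorem 4.5(c), after shrinking $U$, it identifies a collar with $U\times S^1\times[0,\varepsilon)$. These are polar coordinates about $\mathbb R^2\subset\mathbb C^2$. So $z$ is a topological chart on $Z$ that is smooth off $P$ and takes $P$ to $\mathbb R^2$.

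Passing from polar to Cartesian coordinates costs only finitely many powers of $\eta^{-1}$ for each derivative. Since $dz|_{\mathcal F}$ is flat, the complex structure in this chart agrees with the standard one to infinite order along $\mathbb R^2$. It therefore extends smoothly, and the extension is integrable by continuity. The Newlander–Nirenberg theorem gives holomorphic coordinates, in which $P$ and $\beta$ are smooth.

A continuous function that is holomorphic off a submanifold of real codimension two is holomorphic. This gives compatibility of the charts and uniqueness.

The claim about $d\beta$ is immediate in the interior. On the boundary it follows from $TN/\mathcal W\cong TP$. Finally, the two forms defining $\mathcal F$ identify $T^{\mathbb C}\mathcal N/\mathcal F$ along $\mathcal N_m$ with $\mathcal O(2)\oplus\mathcal O(2)$, with its standard real boundary condition. So the Maslov index is $4$. ∎

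### 5.2 Identification

Define classes in $H_2(Z)$ by
$$a=[D_m-\Delta_m],\qquad b=[D_m+\Delta'_m].$$
They are independent of $m$. They satisfy $b-a=[P]$, and the Maslov index gives $c_1\cdot a=c_1\cdot b=2$.

**Proposition 5.2.** *$Z\cong\mathbb{CP}^1\times\mathbb{CP}^1$, and $a,b$ are the classes of the two rulings.*

*Proof.* The surface $Z$ is the union of disc bundles over the spheres $S$ and $P$, glued along their boundaries. So it is simply connected with $b_2=2$.

Let $C\subset Z$ be a compact complex curve, and choose $x\in P\setminus C$. By Theorem 4.5(b), some $\overline{\Delta_m}$ is disjoint from $C$. Then $C\cdot a=C\cdot D_m\ge0$. Thus $a$ is nef, and likewise $b$.

Since $K_Z\cdot a<0$, all plurigenera vanish. By the classification of surfaces [BHPV], $Z$ is rational, hence a Hirzebruch surface $\mathbb F_j$. The index $j$ is even, because $P\cdot P=-2$ and a difference of two squares cannot equal $-2$.

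There is then a basis $f,f'$ of $H_2(Z)$, with $f$ the fibre class, such that
$$f^2=f'^2=0,\qquad f\cdot f'=1,\qquad c_1=2f+2f'.$$
Nef classes have nonnegative square. The only integral classes with nonnegative square and $c_1$-degree $2$ are $f$ and $f'$. So $\{a,b\}=\{f,f'\}$, and $f'$ is nef. It meets the section of square $-j$ in $-j/2$, so $j=0$. ∎

Label the projections so that $\pi_1$ has fibre class $a$. We will use the following consequence of Koebe's distortion estimate $|f'(\zeta)|\ge c(1-|\zeta|)$, applied on a small internally tangent disc.

> (K) If a map to $\mathbb{CP}^1$ is holomorphic and injective on a disc, and smooth up to the boundary, then at each boundary point its first or second derivative is nonzero.

**Proposition 5.3.** *$P$ is admissible.*

*Proof.* Let $\Lambda$ be a fibre of $\pi_1$ transverse to $P$. Then $\Lambda\cdot P=1$. If $\Lambda$ misses $C_m$, then
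$$\Lambda\cdot\Delta_m=\Lambda\cdot D_m\ge0. \tag{2}$$
By Theorem 4.5(a) and (b), every point of $P$ lies in arbitrarily small discs $\Delta_m$. So all intersections of $\Lambda$ with $P$ are positive, and there is exactly one. By Sard's theorem, $\pi_1|_P$ has nonnegative Jacobian everywhere. By (2), the map $f_m=\pi_1\circ\beta|_{\mathcal N_m}$ takes almost every value at most once. It is thus either constant or injective on the open disc.

Suppose $f_m$ is constant. By (2), so is $f_{m'}$ whenever $\Delta_{m'}\subset\Delta_m$, which holds on a nonempty open set of points $m'$. By Lemma 2.2, $d\pi_1$ then kills an open set of directions in $UP$. This contradicts total reality. So every $f_m$ is injective on the open disc.

By (K), the image under $f_m$ of a small half-disc at a boundary point has density at least $1/2$ at the image of that point. Disjoint half-discs have disjoint images. Hence $\pi_1$ takes each value at most twice on $C_m$. Any three points of $P$ lie on some $C_m$, so every fibre of $\pi_1|_P$ has at most two points.

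In particular, the Jacobian of $\pi_1|_P$ vanishes on no open set. Each point therefore has local degree at least $1$. The total degree is $1$, so $\pi_1|_P$ is bijective.

The argument for $\pi_2$ is the same, using $b$, $\Delta'_m$ and the opposite orientation of $P$. ∎

## 6. Discs on an admissible sphere

Now let $P\subset Z=\mathbb{CP}^1\times\mathbb{CP}^1$ be any admissible sphere. Let $u=(f_1,f_2)$ be a holomorphic map of the unit disc $\mathbb D$, smooth up to the boundary, with boundary on $P$. As in [LM2], define a continuous self-map of $\mathbb{CP}^1$ by
$$h_u(\zeta)=\begin{cases}f_1(\zeta),&|\zeta|\le1,\\ \psi^{-1}\big(f_2(1/\bar\zeta)\big),&|\zeta|\ge1.\end{cases}$$
Call $\deg h_u$ the *degree* of $u$. If capping $u$ by a disc in $P$ gives a cycle of bidegree $(d_1,d_2)$, then the degree is $d_1+d_2$ and the Maslov index is $4(d_1+d_2)$. So $M_P$ consists of the discs of degree one.

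**Lemma 6.1.** *If $u$ has degree one, then $h_u$ is a homeomorphism and $u$ is an embedding.*

*Proof.* Neither $f_i$ is constant, since otherwise both would be. Off the unit circle, $h_u$ is open and discrete, with positive local degrees. It is not constant on any arc of the circle, so its fibres are totally disconnected. The image of the circle is nowhere dense.

Suppose a fibre has more than one point. Cover it by two disjoint open sets, each meeting it, whose boundaries miss it. Each set contributes degree at least one, as one sees at a nearby value in its image that is not in the image of the circle. This contradicts $\deg h_u=1$. So $h_u$ is a homeomorphism, and $u$ is injective and an immersion in the interior.

Suppose $u'$ vanishes at a boundary point, which we take as $0$ in an upper half-plane coordinate. By (K), both $f_i''(0)$ are nonzero. In coordinates on $P$, the boundary curve is $\xi^2v+O(\xi^3)$, with $d\pi_i(v)=f_i''(0)/2$. So one of its two complementary regions lies, near $u(0)$, in an arbitrarily thin sector about $v$.

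This region projects homeomorphically onto $f_i(\mathbb D)$ for one value of $i$. Near $f_i(0)$, that image therefore lies in a thin sector about $f_i''(0)$. But
$$f_i(\sqrt{-1}\,\eta)-f_i(0)=-\tfrac12\eta^2f_i''(0)+O(\eta^3)$$
points in the opposite direction, a contradiction. ∎

We use two standard facts about holomorphic discs with totally real boundary conditions.

- If the double of the bundle pair $(u^*TZ,u^*TP)$ has $H^1=0$, then the nearby parametrized discs form a manifold. Its tangent space is the space of real holomorphic sections, and it varies smoothly with $P$ ([L], [MS, Appendix C]).
- A sequence of discs with bounded first derivatives and smoothly converging boundary conditions has a $C^\infty$-convergent subsequence [MS, §4.1].

By Lemma 6.1, the tangent and normal bundles of a degree-one disc each have Maslov index $2$. The double is thus an extension of $\mathcal O(2)$ by $\mathcal O(2)$, and it splits because $H^1(\mathbb{CP}^1,\mathcal O)=0$. So the parametrized degree-one discs form a 6-manifold $\mathcal D_P$. Evaluation at three fixed, positively ordered boundary points is a local diffeomorphism
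$$\mathrm{ev}:\mathcal D_P\to\operatorname{Conf}_3(P).$$

**Lemma 6.2.** *A piecewise smooth path of admissible spheres joins $P$ to the graph of complex conjugation.*

*Proof.* Let $\varphi=\pi_i|_P$, and orient $P$ so that $\varphi$ preserves orientation. Its Jacobian is nonnegative. Its rank is at least one, by total reality. Near a critical point, choose oriented coordinates in which $\varphi(s,y)=(s,h(s,y))$. Here $h$ is strictly increasing in $y$, so $h_y(0,y_1)>0$ for some small $y_1>0$.

Choose a compactly supported function $\lambda(y)$ with $\lambda'(0)>0$, and with $\lambda'\ge0$ except very near $y_1$. Choose a narrow bump function $\mu(s)\geq0$ with $\mu(0)>0$. The variation $(0,\mu\lambda)$ of $\varphi$ changes the Jacobian to first order by $\mu\lambda'$. This is nonnegative on the critical set and positive at the chosen point.

A finite sum of such variations increases the Jacobian to first order on the whole critical set. It gives a family $\varphi_t$, with $\varphi_0=\varphi$, of diffeomorphisms for small $t>0$. Doing this for both projections deforms $P$ through graphs of orientation-reversing diffeomorphisms. All such graphs are admissible, and all such diffeomorphisms are isotopic. ∎

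**Proposition 6.3.** *The map $\mathrm{ev}$ is a diffeomorphism.*

*Proof.* Let $P_t$ be the path from Lemma 6.2, and let $\psi_t$ be the corresponding homeomorphisms. We first show that $\mathrm{ev}$ is proper over this path. Take degree-one discs $u_j$ on $P_{t_j}$ whose three marked values converge to distinct points.

Both components of $u_j$ are injective, so their spherical areas are bounded. The maps $\psi_t^{-1}$ are equicontinuous. Apply the Courant–Lebesgue length–area lemma to the two components. Given $\varepsilon>0$, it gives a small $r>0$, independent of $j$, with the following property. Every point of $\mathbb{CP}^1$ is the centre of a circle of radius between $r$ and $\sqrt r$ whose image under $h_{u_j}$ has diameter less than $\varepsilon$.

The outside of this circle contains two marked points, whose images stay apart. Since $h_{u_j}$ is a homeomorphism, it maps the inside to the small complementary region. Hence the $h_{u_j}$ are equicontinuous, and so are the $u_j$.

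If the derivatives of $u_j$ were unbounded, rescaling at their maxima would produce a nonconstant limit, contradicting equicontinuity. So a subsequence converges smoothly, and $\mathrm{ev}$ is proper.

Thus $\mathrm{ev}$ is a covering of the connected space $\bigsqcup_t\operatorname{Conf}_3(P_t)$. When $\psi$ is complex conjugation, $h_u$ is holomorphic and of degree one, hence a Möbius transformation. There is then exactly one disc for each triple. So the covering has one sheet. ∎

Consequently $M_P=\mathcal D_P/PSL_2(\mathbb R)$ is a connected 3-manifold. The action is free and proper, since the discs are embedded.

**Proposition 6.4.** *$M_P$ is a spacelike Zoll EW space whose null surfaces are the sets of discs through a point of $P$. The construction of Section 5, applied to $M_P$, recovers $(Z,P)$ with its labelled rulings.*

*Proof.* Parametrize the discs locally by a smooth family $u(m,\zeta)$ on the upper half-plane. The real sections of $u^*TZ$ that vanish to second order at $\infty$ form a 2-dimensional space containing $\partial_\zeta u$. Choose a complementary section $s$, smoothly in $m$. The splitting $\mathcal O(2)\oplus\mathcal O(2)$ gives
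$$du=(d\zeta+\omega(\zeta))\,\partial_\zeta u+\sigma(\zeta)\,s. \tag{3}$$
Here $\omega$ and $\sigma$ are quadratic in $\zeta$, with real 1-forms as coefficients. The coefficients of $\sigma$ form a coframe, because $T_mM_P$ is the space of real normal sections.

The metric $\sigma_1^2-4\sigma_0\sigma_2$ defines a conformal structure. Its null planes are the spaces of normal variations that vanish at a given boundary point. By (3), the distribution (1) is the kernel of boundary evaluation, so it is integrable. Lemma 2.1 gives an EW connection, and uniqueness makes it global.

Choose the time orientation so that $f_1(\mathbb D)$ expands to the future. Choose the orientation so that $\mathcal N$ is the family of discs.

Spacelike geodesics are the components of the fibres of the submersion $E\to P\times P$. Fix distinct points $x_1,x_2\in P$. Every boundary circle through them contains a point $x_3$, equidistant from $x_1$ and $x_2$ in a fixed metric, with $(x_1,x_2,x_3)$ positively ordered. The equidistant points form a compact subset of $P\setminus\{x_1,x_2\}$. By Proposition 6.3, the fibre over $(x_1,x_2)$ is a continuous image of this set, so it is compact. Thus $M_P$ is spacelike Zoll.

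Let $(Z',P')$ be the pair that Section 5 assigns to $M_P$. By (3), evaluation $\mathcal N\to Z$ is constant along $L$ and $\mathcal W$. It induces a continuous map $Z'\to Z$ that is holomorphic off $P'$, hence everywhere. By (3) and Proposition 5.1, this map is a local biholomorphism. Since $Z'$ is compact and $Z$ is simply connected, it is an isomorphism.

It takes $P'$ onto $P$. It takes $a$ to the fibre class of $\pi_1$, because $\pi_1$ maps $D_m$ and $\Delta_m$ bijectively onto the same domain. ∎

**Proof of Theorem A.** Proposition 6.4 gives the first assertion. It also gives uniqueness, since the pair $(Z,P)$ and the classes $a,b$ are intrinsic to the EW space.

Let $M$ be spacelike Zoll, and let $P$ be the admissible sphere of Section 5. The discs $D_m$ have degree one, so each $C_m$ is a circle of $M_P$. Both families contain exactly one oriented circle through each ordered triple, so they coincide. Remark 4.6 gives $M\cong M_P$. The remaining assertions are in Theorem 4.5. ∎

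## 7. Completeness and examples

**Lemma 7.1.** *In local coordinates $(s,y)$ on $P$, write the circles as graphs $y=Y(m,s)$. Define local functions on $M$ by $(y,p,q)=(Y,Y_s,Y_{ss})|_{s=0}$. These are coordinates on $M$, and $q$ is a $\nabla$-affine parameter on the null geodesics $y,p=\mathrm{const}$.*

*Proof.* By Lemma 2.2, the covectors $d_mY(m,s)$ move regularly along the conic of null covector directions. Hence $dy,dp,dq$ are independent. Differentiating $\langle d_mY,d_mY\rangle=0$ twice in $s$ gives
$$\langle dy,dy\rangle=\langle dy,dp\rangle=0,\qquad\langle dy,dq\rangle=-\langle dp,dp\rangle.$$
Scale $g$ so that $\langle dp,dp\rangle=1$. Then $g(\partial_p,\partial_p)=1$ and $\partial_q=-\operatorname{grad}y$. Being a null gradient, $\partial_q$ is an affinely parametrized geodesic field of $g$.

The null line is $\nabla$-parallel along the leaves $y=\mathrm{const}$. So $\nabla_{\partial_q}\partial_p=\nabla_{\partial_p}\partial_q$ is a multiple of $\partial_q$. Differentiating $g(\partial_p,\partial_p)=1$ along $\partial_q$ now gives $\nu(\partial_q)=0$. Hence $\nabla_{\partial_q}\partial_q$ agrees with its Levi-Civita counterpart, which vanishes. ∎

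**Proof of Theorem B.** If $\psi$ is a diffeomorphism, then $M_P$ has the same discs and null surfaces as the space constructed in [LM2]. That space is shown there to be conformally compact, so (1) implies (2).

The proof of [LM2, Lemma 1] shows that a globally hyperbolic, conformally compact EW space is null complete. With Theorem A, this shows that (2) implies (3).

Suppose (1) fails. Then some $\pi_i|_P$ has a critical point $x$. Choose smooth coordinates centred at $x$ and at its image, in which
$$\pi_i(s,y)=(h(s,y),y),\qquad h_s(0,0)=0.$$
Since $h(\cdot,0)$ is injective, also $h_{ss}(0,0)=0$.

Consider the null geodesic consisting of the circles through $x$ with direction $\partial_s$. By Lemma 7.1, $q$ is an affine parameter along all of it. If $q(m)=0$, then $Y(m,s)=O(s^3)$, and so $\pi_i(s,Y(m,s))=O(s^3)$. The first two derivatives of $f_i$ would then vanish at this boundary point of $D_m$, contrary to (K).

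Thus the affine parameter omits the value $0$, and the geodesic is incomplete. So (3) implies (1). ∎

**Proof of Corollary C.** We have $\psi(re^{i\vartheta})=R(r)e^{-i\vartheta}$, where
$$R(r)=\frac{r(r^2+3)}{3r^2+1},\qquad R'(r)=\frac{3(r^2-1)^2}{(3r^2+1)^2}.$$
Also $\psi(1/z)=1/\psi(z)$. So $\psi$ is a smooth homeomorphism of $\mathbb{CP}^1$, with critical set $|z|=1$. Its graph is totally real, since $\partial\psi/\partial\bar z=\frac12(R'+R/r)>0$. Now apply Theorems A and B. ∎

**Proof of Corollary D.** The Segre surface of [HN] is
$$S_\kappa=\{X_0X_1-\kappa X_2^2+X_3^2=X_2^2-X_3^2-X_4^2=0\}\subset\mathbb{CP}^4.$$
Its real locus is given by $X_2=1$, $X_1=\bar X_0$ and $X_3,X_4\in\mathbb R$. It consists of two spheres. Let $S_-$ be the one with $X_4<0$. We use the following facts from [HN, §§3–5.1].

- The space $W_\kappa$ is spacelike Zoll. Its points are real hyperplanes $H$ that meet $S_-$ in a circle. Its null surfaces are the sets $\{H:x\in H\}$, for $x\in S_-$.
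- On a connected dense open subset, the normalization of $S_\kappa\cap H$ is divided by its real circle into two discs. These form two continuous families.
- As $H$ tends to a generic point of one boundary component of $W_\kappa$, the circle shrinks to a point. The two discs tend to the inverse images of two lines, one from each ruling of the quadric obtained by dropping $X_4$.

Put $c=\sqrt{1-\kappa}$ and
$$z=\frac{X_0}{\sqrt\kappa X_2-X_3},\qquad w=\frac{X_1}{-\sqrt\kappa X_4-cX_3}.$$
These are rulings of the smooth quadrics obtained by dropping $X_4$ and $X_2$ respectively. So $(z,w):S_\kappa\to\mathbb{CP}^1\times\mathbb{CP}^1$ is holomorphic.

On $S_-$, the function $z$ is the stereographic coordinate of the unit vector $v=(X_0,X_3)/\sqrt\kappa\in\mathbb C\times\mathbb R$. The function $w$ is the conjugate of the stereographic coordinate of $Av/|Av|$. Thus $S_-$ maps diffeomorphically onto the graph $P_\kappa$ of an orientation-reversing diffeomorphism. Up to a Möbius transformation, this diffeomorphism is $v\mapsto-Av/|Av|$.

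In one of the two families, the discs tend to a generic conic $z=z_0$. On this conic,
$$w=\frac{\sqrt\kappa X_2+X_3}{z_0(-\sqrt\kappa X_4-cX_3)},\qquad X_2^2=X_3^2+X_4^2.$$
The numerator and denominator have exactly one common zero, at $(X_2:X_3:X_4)=(1:-\sqrt\kappa:c)$. So $w$ has degree one on the conic, while $z$ has degree zero. By continuity, $(z,w)$ takes every disc of this family to a disc of degree one on $P_\kappa$.

The natural map from the leaf space of $W_\kappa$ to $S_-$ is a local diffeomorphism of spheres, hence a diffeomorphism. Under this identification, a dense set of oriented circles of $W_\kappa$ are circles of $M_{P_\kappa}$. By Theorem 4.5(d) and continuity, the two families of circles coincide. Remark 4.6 gives $W_\kappa\cong M_{P_\kappa}$. Theorem B and [LM2] then give conformal compactness and the stated scattering map. ∎
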